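\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A simple left brace from two rings of coprime orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ced\'o, Jespers and Okni\'nski proved that every finite abelian group embeds
in the additive group of a finite simple left brace whose multiplicative group
is metabelian with abelian Sylow subgroups. We give a short self-contained
proof, using only translations and the dot product of functions between two
finite rings. A variant shows that every finite left brace embeds in a finite
simple left brace.
\end{abstract}

\section{Introduction}

A \emph{left brace} \cite{Rump} is a set $B$ with an abelian group structure
$+$ and a group structure $\cdot$ such that $x(y+z)+x=xy+xz$. Equivalently,
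every map $\lambda_x\colon y\mapsto xy-x$ is additive. The two groups have the
same neutral element $0$. An \emph{ideal} is a normal subgroup of $(B,\cdot)$
that is stable under all $\lambda_x$. It is also an additive subgroup, since
$x-y=\lambda_y(y^{-1}x)$. A brace $B\ne0$ is \emph{simple} if its only ideals
are $0$ and $B$.

\begin{theorem}[Ced\'o--Jespers--Okni\'nski \cite{CJO21}]\label{main}
Every finite abelian group $A$ is a subgroup of the additive group of a finite
simple left brace whose multiplicative group is metabelian with abelian Sylow
subgroups.
\end{theorem}

\paragraph{Previous work.}
Bachiller \cite{Bac} found the first finite simple left braces of non-prime
order. Further families were built in \cite{BCJO,CJO20} from the asymmetric
product of Catino, Colazzo and Stefanelli \cite{CCS}. The only proof of
Theorem~\ref{main} that I know is the original one, which also uses this
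product. It arranges one block for each prime in a cycle. Each block acts on
the next through the companion matrix of a cyclotomic polynomial over a ring
$\Z/p^n$, doubled so as to preserve a bilinear form. Simplicity rests on a
polynomial identity showing that these actions are fixed-point-free. Finally,
the additive Sylow subgroups are computed by a quadratic change of
coordinates, in order to find $A$ inside their sum. Damele's recent
kernel--wreath construction \cite{Dam} produces new simple braces from old
ones. It leaves the exponent of the additive group unchanged, so it does not
by itself give Theorem~\ref{main}.

\paragraph{What is new.}
We replace the construction of \cite{CJO21} by the following one.

\begin{theorem}\label{rings}
Let $R$ and $S$ be finite commutative rings with $1\neq0$, of coprime orders.
There is a simple left brace of order $|R|^{|S|}|S|^{|R|}$ whose additive group
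contains $R\oplus S$ and whose multiplicative group is metabelian with abelian
Sylow subgroups.
\end{theorem}

Theorem~\ref{main} follows at once. We may assume $A\ne0$. Then $A$ is the
additive group of a ring $R=\Z/n_1\times\dots\times\Z/n_k$, and we take
$S=\Z/q$ for a prime $q\nmid|A|$.

Two choices account for the simplification. First, all of $A$ is placed in the
\emph{acting} group of the asymmetric product, which in \cite{CJO21} is cyclic.
So $A$ is visibly an additive subgroup, and the additive group never has to be
computed. Second, the action is by \emph{translation of functions}. The dot
product is then automatically invariant, and it can read off the values of a
function. This removes the cycle of primes, the cyclotomic polynomials, the
doubling and the need for fixed-point-free actions. The price is size: for $A$
of large rank our braces are much larger than those of \cite{CJO21}.

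Section~\ref{proof} contains the whole proof and uses no outside result on
braces. Section~\ref{more}, which is not needed for Theorem~\ref{main}, adapts
it to embed an arbitrary finite left brace in a finite simple one. I have not
seen that result in the literature.

\paragraph{Credit.}
The operations \eqref{ops} below are a special case of the asymmetric product
\cite{CCS}. Enlarging an ideal by using the form and the action in turn is the
strategy of \cite{BCJO,CJO20,CJO21}. Function spaces with translation-invariant
forms were used in \cite[Section~5.1]{BCJO} to obtain large derived length.

\section{Proof of Theorem \ref{rings}}\label{proof}

\subsection*{The brace}

Consider the additive groups of functions with sum zero,
\[
U=\Bigl\{f\colon S\to R\Bigm|\sum_{s\in S}f(s)=0\Bigr\},\qquad
W=\Bigl\{g\colon R\to S\Bigm|\sum_{r\in R}g(r)=0\Bigr\}.
\]
Put $V=U\oplus W$ and $K=R\oplus S$, and regard the summands as subgroups.
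The additive group $K$ acts on $V$ by translation, and $V$ has a $K$-valued
dot product:
\begin{align*}
\tau_{(r,s)}(f,g)&=\bigl(f(\,\cdot-s),\ g(\,\cdot-r)\bigr),\\
\ip{(f,g)}{(f',g')}&=\Bigl(\sum_{s\in S}f(s)f'(s),\ \sum_{r\in R}g(r)g'(r)\Bigr).
\end{align*}
The dot product is symmetric and biadditive, and
$\ip{\tau_au}{\tau_av}=\ip uv$. On $B=V\times K$ define
\begin{equation}\label{ops}
(u,a)+(v,b)=(u+v,\ a+b+\ip uv),\qquad
(u,a)(v,b)=(u+\tau_av,\ a+b).
\end{equation}

The multiplication is that of the semidirect product $V\rtimes K$. The addition
is commutative, with zero $(0,0)$ and $-(u,a)=(-u,\ip uu-a)$. It is associative
because both bracketings of $(u,a)+(v,b)+(w,c)$ give
\[
(u+v+w,\ a+b+c+\ip uv+\ip uw+\ip vw).
\]
By \eqref{ops},
\[
\lambda_{(u,a)}(v,b)=(\tau_av,\ b-\ip u{\tau_av}).
\]
This map is additive, since $\ip u{\tau_av}$ is additive in $v$ and $\tau_a$
preserves the dot product. Thus $B$ is a left brace, and $0\times K$ is an
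additive subgroup isomorphic to $R\oplus S$.

\subsection*{The multiplicative group}

The group $V\rtimes K$ is metabelian because $V$ and $K$ are abelian. Since $R$
acts trivially on $U$ and $S$ acts trivially on $W$, the subgroups $U\times R$
and $W\times S$ are abelian. Their orders $|R|^{|S|}$ and $|S|^{|R|}$ are
coprime with product $|B|$. So for each prime, one of them contains a Sylow
subgroup, and all Sylow subgroups are abelian.

\subsection*{Simplicity}

Let $I\ne0$ be an ideal. As $I$ is a multiplicative subgroup,
\[
I_V=\{v\in V\mid(v,0)\in I\}\quad\text{and}\quad
I_K=\{a\in K\mid(0,a)\in I\}
\]
are subgroups of $V$ and $K$. It suffices to show that $I_V=V$ and $I_K=K$.
We use two identities:
\begin{align}
(v,a)-\lambda_{(u,0)}(v,a)&=(0,\ip uv),\label{pair}\\
(0,a)(u,0)(0,a)^{-1}(u,0)^{-1}&=(\tau_au-u,\ 0).\label{comm}
\end{align}
The first element lies in $I$ if $(v,a)$ does, and the second lies in $I$ if
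$(0,a)$ does.

Let $\delta_s\colon S\to R$ be the indicator function of $s\in S$. Since $|S|$
is invertible in $R$, we can subtract a constant to get
$e_s=\delta_s-|S|^{-1}\in U$.

\begin{itemize}
\item[(i)] \emph{If $((f,g),a)\in I$, then every value of $f$ lies in $I_K$.}

Take $u=e_s$ in \eqref{pair}. As $f$ has sum zero, $\ip{e_s}{(f,g)}=f(s)$.

\item[(ii)] \emph{If $(r,s)\in I_K$ with $s\ne0$, then
$t(\delta_s-\delta_0)\in I_V$ for all $t\in R$, and $R\subseteq I_K$.}

Taking $a=(r,s)$ and $u=te_0$ in \eqref{comm} gives
$t(\delta_s-\delta_0)\in I_V$. This function has the value $t$ at $s$, so
$t\in I_K$ by (i).
\end{itemize}
The construction is symmetric in $R$ and $S$, so both statements also hold with
the roles of the two rings exchanged.

Choose $(v,a)\ne0$ in $I$. If $v=0$, then $0\neq a\in I_K$; otherwise (i) gives
a nonzero element of $I_K$. By symmetry we may assume that some $(r,s)\in I_K$
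has $s\ne0$. Then (ii) gives $R\subseteq I_K$. Applied to $(1,0)\in I_K$ with
the roles exchanged, it gives $S\subseteq I_K$. Hence $I_K=K$. Now (ii) applies
to every $s\neq0$, so each $f\in U$ satisfies
\[
f=\sum_{s\ne0}f(s)(\delta_s-\delta_0)\in I_V.
\]
Likewise $W\subseteq I_V$. Thus $I=B$, which proves Theorems~\ref{rings}
and~\ref{main}.\qed

\medskip
For example, $R=\Z/2$ and $S=\Z/3$ give a simple left brace of order $72$ with
multiplicative group $A_4\times S_3$.

\section{Embedding an arbitrary finite brace}\label{more}

The acting group can itself carry any brace structure. Recall that a
\emph{left ideal} is an additive subgroup stable under all $\lambda_x$; it is a
subbrace. Also, $\lambda$ is an action of the multiplicative group, since
$\lambda_{xy}(z)=\lambda_x(yz)-\lambda_x(y)=\lambda_x\lambda_y(z)$.

\begin{theorem}
Every finite left brace $C$ is isomorphic to a left ideal of a finite simple
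left brace.
\end{theorem}

\begin{proof}
Assume $C\ne0$, and let $n$ be the exponent of $(C,+)$. As a substitute for the
ring $R$ and its multiplication, take the $\Z/n$-module $M=(C,+)\oplus\Z/n$ and
the symmetric biadditive map
\[
\beta\colon M\times M\to C,\qquad \beta((x,k),(y,l))=lx+ky.
\]
Pairing $(x,k)$ with $(0,1)$ and with $(y,0)$ gives $x$ and $ky$. So $\beta$ is
onto, and $\beta(m,M)=0$ forces $m=0$. The group $(C,\cdot)$ acts on $M$ by
$c(x,k)=(\lambda_c(x),k)$, and $\beta(cm,cm')=\lambda_c\beta(m,m')$.

Let $S=\Z/q$ for a prime $q\nmid|C|$. Let $K=C\times S$ be the direct product
of braces, where both brace operations on $S$ are addition. Let $U$ and $W$
consist of the functions $S\to M$ and $C\to S$, respectively, with sum zero. On
$V=U\oplus W$ put
\begin{align*}
\tau_{(c,s)}(f,g)&=\bigl(t\mapsto cf(t-s),\ \ d\mapsto g(c^{-1}d)\bigr),\\
\ip{(f,g)}{(f',g')}&=\Bigl(\sum_{t\in S}\beta(f(t),f'(t)),\
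\sum_{d\in C}g(d)g'(d)\Bigr),
\end{align*}
using the ring product of $\Z/q$ in the last sum. Then $\tau$ is an action of
$(K,\cdot)$, and $\ip{\tau_au}{\tau_av}=\lambda_a\ip uv$. Give $B=V\times K$ the
addition in \eqref{ops} and the multiplication $(u,a)(v,b)=(u+\tau_av,ab)$.
As before these are group laws, and
\[
\lambda_{(u,a)}(v,b)=(\tau_av,\ \lambda_a(b)-\ip u{\tau_av})
\]
is additive. So $B$ is a left brace, and $0\times C$ is a left ideal isomorphic
to $C$.

Let $I\neq0$ be an ideal and define $I_V$ and $I_K$ as before. They are
subgroups of $V$ and $(K,+)$, and \eqref{pair} and \eqref{comm} still hold. In
these identities take $u=(\delta_s-q^{-1})m\in U$ or
$u=\delta_c-|C|^{-1}\in W$, where the indicator functions have values in $\Z/n$
and $\Z/q$ respectively. For all $m\in M$, $s\in S$ and $c\in C$ we obtain:
\begin{itemize}
\item[(a)] if $((f,g),a)\in I$, then $\beta(m,f(s))\in I_K$ and $g(c)\in I_K$;
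\item[(b)] if $s\in I_K$, then $(\delta_s-\delta_0)m\in I_V$; if $c\in I_K$,
then $\delta_c-\delta_0\in I_V$.
\end{itemize}
By (a) and the nondegeneracy of $\beta$, we have $I_K\ne0$. Since $|C|$ and $q$
are coprime, $I_K$ contains a nonzero element of $C$ or of $S$. By (b) and then
(a), a nonzero element of $C$ in $I_K$ forces $S\subseteq I_K$, and a nonzero
element of $S$ in $I_K$ forces $C=\beta(M,M)\subseteq I_K$. Hence $I_K=K$. The
functions in (b) now generate $V$, so $I_V=V$ and $I=B$.
\end{proof}

\begin{thebibliography}{9}
\bibitem{Bac} D. Bachiller, Extensions, matched products, and simple braces,
\emph{J. Pure Appl. Algebra} 222 (2018), 1670--1691.

\bibitem{BCJO} D. Bachiller, F. Ced\'o, E. Jespers and J. Okni\'nski,
Asymmetric product of left braces and simplicity; new solutions of the
Yang--Baxter equation, \emph{Commun. Contemp. Math.} 21 (2019), 1850042;
arXiv:1705.08493.

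\bibitem{CCS} F. Catino, I. Colazzo and P. Stefanelli, Regular subgroups of the
affine group and asymmetric product of radical braces, \emph{J. Algebra} 455
(2016), 164--182.

\bibitem{CJO20} F. Ced\'o, E. Jespers and J. Okni\'nski, An abundance of simple
left braces with abelian multiplicative Sylow subgroups, \emph{Rev. Mat.
Iberoam.} 36 (2020); arXiv:1807.06408.

\bibitem{CJO21} F. Ced\'o, E. Jespers and J. Okni\'nski, Every finite abelian
group is a subgroup of the additive group of a finite simple left brace,
\emph{J. Pure Appl. Algebra} 225 (2021), 106476; arXiv:2001.08905.

\bibitem{Dam} M. Damele, Kernel--wreath constructions and infinite families of
finite simple skew braces, preprint (2026), arXiv:2609.20401.

\bibitem{Rump} W. Rump, Braces, radical rings, and the quantum Yang--Baxter
equation, \emph{J. Algebra} 307 (2007), 153--170.
\end{thebibliography}

\end{document}
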